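\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\dA}[1]{|#1|_A}

\title{Design of Smooth Strict Lyapunov Functions\\ for Diffusions that are Asymptotically Stable in Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic differential equations and inclusions, with possibly degenerate noise, for which a compact set is globally asymptotically stable in probability. Whether such a system admits a Lyapunov function of class $C^2$ away from this set has been an open question, even for Lipschitz coefficients. We prove that it always admits a strict Lyapunov function of class $C^\infty$. Continuous coefficients are enough, and solutions need not be unique. The function is obtained by inverting the Laplacian matrices of finite graphs that approximate the dynamics. We deduce that asymptotic stability in probability is robust, we characterize the systems that have a smooth input-to-state Lyapunov function, and we prove the converse half of Artstein's theorem for diffusions. Two examples show the limits of the statement.
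\end{abstract}

\section{Introduction}

Robustness analysis and feedback design for nonlinear systems usually start from a smooth Lyapunov function. For deterministic systems this is no restriction. Massera~\cite{massera} and Kurzweil~\cite{kurzweil} showed that asymptotic stability implies the existence of such a function, and their theorem extends to systems with disturbances~\cite{lin} and to differential inclusions~\cite{cls,teel-praly}.

For stochastic differential equations, the corresponding property is global asymptotic stability in probability. Kushner~\cite{kushner67} proved a converse theorem in 1967, but his function is not claimed to be smooth, so It\^o's formula cannot be applied to it. Khasminskii~\cite[Ch.~5]{khasminskii} obtained $C^2$ functions in two special situations: exponential stability of a moment with twice differentiable coefficients, and non-degenerate noise. Lower semicontinuous functions are available for a stronger, almost sure, notion of stability~\cite{cesaroni}. In discrete time, the converse theorem is due to Teel, Hespanha and Subbaraman~\cite{ths}. In continuous time, the existence of a Lyapunov function that is $C^2$ outside the origin was recorded as open in July 2026 by Moldenhauer, Ne\v{s}i\'c, Granzotto, Postoyan and Teel~\cite{moldenhauer}. One difficulty is that the natural candidates are expectations along solutions, and these can fail to be H\"older continuous even for bounded $C^\infty$ coefficients~\cite{hhj}.

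This paper answers the question positively, with a $C^\infty$ function and for upper semicontinuous stochastic inclusions. The construction adapts the method of Amini, Rouchon and Mirrahimi~\cite{arm} for quantum systems under non-demolition measurements (see~\cite{csr} for a continuous-time use). These authors form a combination of martingales whose coefficients come from inverting the Laplacian matrix of a connected graph, and they make it strict by adding a small convex term. Here the graph is a lattice approximation of the diffusion, and its connectivity is a consequence of asymptotic stability. Four other classical tools are used: Markov chain approximation~\cite{kushner-dupuis}, policy improvement~\cite{howard}, Krylov's device of shaking the coefficients before mollifying~\cite{krylov}, and the gluing by a regularized extremum found in Richberg's theorem~\cite[Ch.~I, \S5.E]{demailly}. As in~\cite{cls,ths}, a margin of robustness is extracted from a compactness argument.

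Section~\ref{sec:model} presents the model and the assumptions. Section~\ref{sec:lattice} introduces the lattice dynamics and shows that it inherits hitting estimates from the diffusion (Theorem~\ref{thm:transfer}). Section~\ref{sec:converse} explains the design, proves three lemmas and ends with the converse theorem (Theorem~\ref{thm:main}). Applications and examples are given in Section~\ref{sec:appl}.

\section{The stochastic model}\label{sec:model}

The target is a non-empty compact set $A\subset\RR^d$. We write $\dA{x}$ for the distance from $x$ to $A$, and $O=\RR^d\setminus A$. A pair $\theta=(b,a)$, with $b\in\RR^d$ and $a$ a non-negative symmetric $d\times d$ matrix, has norm $|\theta|=|b|+|a|$ and defines the operator
\[
L_\theta\phi=b\cdot\nabla\phi+\tfrac12\,\mathrm{Tr}\,(a\,D^2\phi).
\]
To each $x\in O$ is attached a set $F(x)$ of such pairs. A \emph{solution} is a process satisfying
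\begin{equation}\label{eq:dyn}
dx_t=b_t\,dt+dM_t,\qquad d\langle M\rangle_t=a_t\,dt,\qquad \theta_t=(b_t,a_t)\in F(x_t),
\end{equation}
where
\begin{itemize}
\item $x_t\in O$ is continuous and adapted, on an arbitrary filtered probability space satisfying the usual conditions, and $x_0$ is deterministic;
\item $M$ is a continuous local martingale, $\theta_t$ is progressively measurable, and the inclusion holds for almost all $(t,\omega)$;
\item the process is defined for $t<\zeta$, where $\zeta\in(0,\infty]$ is the limit, as $j\to\infty$, of its exit times from the sets $\{1/j\le\dA{x}\le j\}$.
\end{itemize}
Initial conditions are taken in $S^*=S\setminus A$, where $S$ is a closed set containing $A$. The following two assumptions are in force in the whole paper.

\begin{ass}\label{ass:F}
Each set $F(x)$ is non-empty, compact and convex. On $O$, the map $F$ is locally bounded and has a closed graph.
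\end{ass}
\begin{ass}\label{ass:S}
Solutions that start in $S^*$ remain in $S^*$.
\end{ass}

Assumption~\ref{ass:F} holds for any equation $dx=b(x)\,dt+g(x)\,dB$ with continuous coefficients, where $B$ is a Brownian motion. In this case $F=\{(b,gg^T)\}$, and our solutions are the weak solutions followed up to $\zeta$. It also covers bounded disturbances and discontinuous feedback laws, after convexification. It implies that
\[
L_F\phi(x):=\max_{\theta\in F(x)}L_\theta\phi(x)
\]
is upper semicontinuous for every $C^2$ function $\phi$.

Assumption~\ref{ass:S} is void in the main case $S=\RR^d$. It allows for other state spaces, such as an orthant or the set of density matrices of a quantum filter.

The set $A$ is \emph{globally asymptotically stable in probability} (GASp) when two properties hold.
\begin{itemize}
\item \emph{Stability.} For every $\epsilon>0$ there is $\delta>0$ such that every solution with $x_0\in S^*$ and $\dA{x_0}\le\delta$ satisfies $\PP(\sup_{t<\zeta}\dA{x_t}<\epsilon)>1-\epsilon$.
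\item \emph{Attractivity.} Every solution with $x_0\in S^*$ satisfies $\dA{x_t}\to0$ as $t\to\zeta$, almost surely.
\end{itemize}
No uniformity is required in the second property. For $A=\{0\}$ and locally Lipschitz coefficients vanishing at $0$, this is the usual definition.

We call a function $V$ \emph{proper} if it is $C^\infty$ on a neighborhood of $S^*$, positive on $S^*$, and tends on $S^*$ to $0$ as $\dA{x}\to0$ and to $+\infty$ as $\dA{x}\to\infty$. It is a \emph{strict Lyapunov function} if moreover $L_FV<0$ on $S^*$.

\section{Convergence of the lattice dynamics}\label{sec:lattice}

We first normalize the speed. Choose a continuous $\kappa:O\to(0,1]$ such that $\kappa(x)|\theta|\le\min(1,\dA{x})$ for all $\theta\in F(x)$. Set $G=\kappa F$ on $O$ and $G=\{0\}$ on $A$. Then $G$ is bounded by $1$ and has a closed graph on all of $\RR^d$. On $O$, $L_G\phi$ and $L_F\phi$ have the same sign.

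Let $(y_t)_{t\ge0}$ satisfy~\eqref{eq:dyn} on $\RR^d$ with $G$ in place of $F$, and with $y_0\in O$. Follow it until it hits $A$, in the new time $s(t)=\int_0^t\kappa(y_u)\,du$. The result is a solution for $F$ that visits the same points in the same order. Its lifetime is as required, because $s(\infty)=\infty$ when $y$ remains in a compact subset of $O$.

For $0<h\le 1$, let $\LL=h^2\ZZ^d$ and let $[z]$ be a point of $\LL$ nearest to $z$. To $\theta=(b,a)$ with $|\theta|\le1$ we associate the lattice vectors $z_0=[hb]$ and $z_i=[\sqrt h\,a^{1/2}e_i]$, $1\le i\le d$, where $(e_i)$ is the canonical basis. We then set
\begin{equation}\label{eq:R}
R_\theta\phi(x)=\frac{\phi(x)-\phi(x+z_0)}{h}+\sum_{i=1}^d\frac{2\phi(x)-\phi(x+z_i)-\phi(x-z_i)}{2h}.
\end{equation}
For fixed $h$, only finitely many different operators $R_\theta$ occur. Taylor's formula gives, with $C$ depending only on $d$,
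\begin{equation}\label{eq:taylor}
|R_\theta\phi(x)+L_\theta\phi(x)|\le C\sqrt h\,\|\phi\|_{C^3}.
\end{equation}

For $\delta>0$ and $n\in\LL$, let $G_\delta(n)$ be the union of the sets $G(x)$ over $|x-n|\le\delta$. A \emph{selection} is a choice of $\theta_n\in G_\delta(n)$ for every $n\in\LL$. It defines an operator $R\phi(n)=R_{\theta_n}\phi(n)$, and $-R$ generates a continuous-time Markov chain on $\LL$. We call it an \emph{$(h,\delta)$-chain}.

For $0<r<r'\le\infty$, let $E(r,r')$ be the event that a path $\omega$ satisfies
\[
\dA{\omega_t}<r\quad\text{and}\quad\sup_{s\le t}\dA{\omega_s}<r'\qquad\text{for some } t .
\]
Let $E(r,r',T)$ be the same event with the restriction $t<T$.

\begin{thm}\label{thm:transfer}
Let $K\subset S^*$ be compact, $0<r<r'\le\infty$ and $p<1$. Assume that every solution starting in $K$ gives probability greater than $p$ to $E(r,r')$. Then there are finite numbers $r''\in(r,r']$, $T>0$ and $\delta_0>0$ such that, for $h,\delta\le\delta_0$, every $(h,\delta)$-chain starting within distance $\delta$ of $K$ gives probability greater than $p$ to $E(r,r'',T)$.
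\end{thm}
The proof is a weak convergence argument of the type used in~\cite{kushner-dupuis}.

\begin{proof}
Put $E_j=E(r,\min(r',r+j),j)$. These events increase with $j$. If the statement is false, there are $(h_j,\delta_j)$-chains $y^j$ with $h_j,\delta_j\le1/j$, starting within $\delta_j$ of $K$, such that $\PP(y^j\in E_j)\le p$. Denote their generators by $-R^j$.

By~\eqref{eq:R}, the drift of $y^j$ and the rate of its predictable quadratic variation are bounded uniformly in $j$, and its jumps are $O(\sqrt{h_j})$. By Aldous' criterion the laws are tight, and their limit points are carried by continuous paths~\cite[VI.4.5 and VI.3.26]{js}. After extracting a subsequence and using Skorokhod's representation, we may assume that $y^j\to y$ locally uniformly, almost surely. The process $y$ is continuous and $y_0$ is a point of $K$.

We show that $y$ satisfies~\eqref{eq:dyn} for $G$. Take $\phi\in C_c^\infty(\RR^d)$. By~\eqref{eq:taylor}, the functions $R^j\phi$ are uniformly bounded. Since $G$ is bounded with closed graph,
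\[
\limsup_j\big(-R^j\phi(y^j_u)\big)\le L_G\phi(y_u)\qquad\text{for all } u.
\]
Let $s<t$, and let $\Psi\ge0$ be a bounded continuous function of finitely many values of the path, taken at times at most $s$. Dynkin's formula and Fatou's lemma give
\begin{align*}
\EE\big[\Psi(y)\,(\phi(y_t)-\phi(y_s))\big]
&=\lim_j\EE\Big[\Psi(y^j)\int_s^t-R^j\phi(y^j_u)\,du\Big]\\
&\le\EE\Big[\Psi(y)\int_s^tL_G\phi(y_u)\,du\Big].
\end{align*}
Hence $\phi(y_t)-\int_0^tL_G\phi(y_u)\,du$ is a supermartingale, and the same holds for $-\phi$. By the Doob--Meyer decomposition, $\phi(y_t)$ is the sum of a martingale and of an absolutely continuous process whose derivative is at most $L_G\phi(y_t)$.

Apply this to functions that agree on large balls with the coordinates and with their products. It follows that $y$ has a decomposition~\eqref{eq:dyn} with some $\theta_t=(b_t,a_t)$. By It\^o's formula,
\[
L_{\theta_t}\phi(y_t)\le L_G\phi(y_t)\qquad\text{for almost all }(t,\omega).
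\]
This holds simultaneously for a countable family of functions $\phi$ which contains, on each ball, all quadratic polynomials with rational coefficients. Thus no linear form separates $\theta_t$ from the compact convex set $G(y_t)$, and $\theta_t\in G(y_t)$.

After the time change, $y$ is a solution starting in $K$. So $\PP(y\in E(r,r'))>p$, and therefore $\PP(y\in E_i)>p$ for some $i$. But $y\in E_i$ implies $y^j\in E_i$ for all large $j$. Consequently
\[
\PP(y\in E_i)\le\liminf_j\PP(y^j\in E_i)\le\liminf_j\PP(y^j\in E_j)\le p,
\]
a contradiction.
\end{proof}

\section{The converse theorem}\label{sec:converse}

\subsection{Design of strict Lyapunov functions}

On a compact shell around $A$, we look for a function of the form
\[
W(x)=\sum_{n\in\LL}\sigma_n\,\chi(x-n),\qquad \sigma=\sigma^0+\epsilon\,\sigma^1,
\]
where the translates of $\chi$ form a partition of unity. As for the function $W_\epsilon$ of~\cite{arm}, the first term gives the shape and the second one gives strictness. The vector $\sigma^0$ solves $R\sigma^0=0$ and is the probability of escaping outwards. The vector $\sigma^1$ solves $R\sigma^1=1$ and is a mean exit time. Both are computed for the least favorable selection (Lemma~\ref{lem:laplace}).

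The width $\delta$ of $\chi$ is kept fixed while $h$ tends to $0$. The derivatives of $W$ then remain bounded, however irregular $\sigma$ may be, and the lattice inequality becomes a differential inequality (Lemma~\ref{lem:shell}).

The width $\delta$ depends on the shell, so the local functions have to be glued. A partition of unity is not suitable here: with a second-order operator it creates terms involving the gradients of the local functions, on which we have no estimate. We merge them instead through a convex function, whose second derivative contributes with the right sign (Lemma~\ref{lem:glue}).

\subsection{Connectivity graph and Laplacian matrix}

Each selection defines a directed graph on $\LL$, with an edge from $n$ to $n'$ when the chain can jump from $n$ to $n'$. The operator $R$ is the weighted Laplacian matrix of this graph: its off-diagonal entries are non-positive and its rows sum to zero. We say that a finite set $I\subset\LL$ is \emph{connected to its complement} if, for every selection, a directed path leads from each vertex of $I$ to $\LL\setminus I$.

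\begin{lem}\label{lem:laplace}
Let $I$ be connected to its complement. Take $\lambda\ge0$ and a bounded function $\psi$ on $\LL\setminus I$. Then there are a selection and a vector $\sigma=(\sigma_n)_{n\in\LL}$ such that
\begin{equation}\label{eq:dynkin}
\sigma_n=\EE_n\big[\psi(y_\tau)+\lambda\tau\big],
\end{equation}
where $y$ is the corresponding chain and $\tau$ its exit time from $I$, and such that
\begin{equation}\label{eq:super}
R_\theta\sigma(n)\ge\lambda\qquad\text{for all } n\in I\text{ and all }\theta\in G_\delta(n).
\end{equation}
\end{lem}
\begin{proof}
Fix a selection. If $Rv\ge0$ on $I$ and $v=0$ outside $I$, then $v\ge0$. Indeed, a negative minimum of $v$ would propagate along the edges up to $\LL\setminus I$. The restriction of $R$ to $I$ is therefore invertible, and the system
\[
R\sigma=\lambda\ \text{ on } I,\qquad\sigma=\psi\ \text{ outside } I
\]
has a unique solution. By Dynkin's formula, it is given by~\eqref{eq:dynkin}.

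Only finitely many vectors $\sigma$ arise in this way. Choose one that maximizes $\sum_{n\in I}\sigma_n$. Suppose that~\eqref{eq:super} fails for some $n$ and $\theta$. Replace $\theta_n$ by $\theta$, and call $R'$ and $\sigma'$ the new matrix and solution. Then $R'(\sigma'-\sigma)$ is positive at $n$ and zero elsewhere on $I$. Thus $\sigma'\ge\sigma$ and $\sigma'\ne\sigma$, which contradicts maximality.
\end{proof}

We say that a radius $r>0$ is \emph{reached} if every solution starting in $S^*$ enters $\{\dA{x}<r\}$ almost surely.

\begin{lem}\label{lem:shell}
Assume that $r$ is reached. Let $K\subset S^*$ be compact, and let $r'\in(r,\infty]$ be such that every solution starting in $K$ gives probability greater than $7/8$ to $E(r,r')$. Then there is a finite $r''\in(r,r']$ with the following property. For every $\bar r\ge2r''$, there is a non-negative $W\in C^\infty(\RR^d)$ such that
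\begin{itemize}
\item $W\le1/4$ on $K$, and $W\ge1$ on $\{\dA{x}\ge\bar r\}$;
\item $L_FW<0$ on $Z=S\cap\{2r\le\dA{x}\le\bar r\}$.
\end{itemize}
\end{lem}
Note that the hypothesis on $K$ is automatically satisfied when $r'=\infty$.

\begin{proof}
Theorem~\ref{thm:transfer}, applied to $K$, $r$, $r'$ and $p=7/8$, provides $r''$. Given $\bar r$, apply it again to $Z$, $r$, $\infty$ and $p=1/2$, and let $T$ be the time given by this second application. Fix $\delta<r$ smaller than both thresholds $\delta_0$, and let $h\le\delta$ with $h^2\sqrt d\le\delta$. The numbers $\delta$ and $T$ do not depend on $h$.

Let $I$ be the set of vertices within distance $\delta$ of $Z$. It is finite and contained in $\{\dA{x}>r\}$. For any selection and from any vertex of $I$, the chain enters $\{\dA{x}<r\}$ before time $T$ with probability greater than $1/2$. So $I$ is connected to its complement. By the Markov property, the mean exit time from $I$ is at most $2T$. Lemma~\ref{lem:laplace}, with $\lambda=1$ and $\psi=0$, gives a vector $\sigma^1$ such that
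\[
0\le\sigma^1\le2T,\qquad R_\theta\sigma^1(n)\ge1\quad\text{for } n\in I,\ \theta\in G_\delta(n).
\]

The subset $I_0=I\cap\{\dA{x}<r''\}$ is also connected to its complement. Apply Lemma~\ref{lem:laplace} to $I_0$, with $\lambda=0$ and $\psi$ the indicator function of $\{\dA{x}\ge r''\}$. This gives a vector $\sigma^0$ with values in $[0,1]$, equal to $1$ on $\{\dA{x}\ge r''\}$. The inequality $R_\theta\sigma^0(n)\ge0$ holds for $n\in I_0$ by~\eqref{eq:super}. It also holds for $n\in I\setminus I_0$, because $\sigma^0$ attains its maximum there. On the event $E(r,r'')$, the chain leaves $I_0$ at a point where $\psi=0$. By~\eqref{eq:dynkin}, $\sigma^0_n\le1/8$ for every $n$ within distance $\delta$ of $K$.

Set $\epsilon=1/(16T)$ and $\sigma=\sigma^0+\epsilon\sigma^1$. Then $0\le\sigma\le9/8$. Moreover $\sigma\le1/4$ within distance $\delta$ of $K$, $\sigma\ge1$ on $\{\dA{x}\ge r''\}$, and
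\begin{equation}\label{eq:strict}
R_\theta\sigma(n)\ge\epsilon\qquad\text{for } n\in I,\ \theta\in G_\delta(n).
\end{equation}

Let $\varrho$ be a smooth probability density supported in the ball of radius $\delta/2$, and let $Q=[-h^2/2,h^2/2)^d$. The function $\chi(x)=\int_Q\varrho(x-u)\,du$ is non-negative, vanishes for $|x|>\delta$, and satisfies $\sum_{n\in\LL}\chi(x-n)=1$. Put
\[
W(x)=\sum_{n\in\LL}\sigma_n\,\chi(x-n).
\]
Since $\bar r-\delta\ge r''$, the required bounds on $W$ follow from those on $\sigma$. Also, $W$ is the convolution of $\varrho$ with the step function equal to $\sigma_n$ on $n+Q$. Hence $\|W\|_{C^3}\le C_\delta$, with $C_\delta$ independent of $h$.

Take $x\in Z$ and $\theta\in G(x)$. Whenever $\chi(x-n)\ne0$, we have $n\in I$ and $\theta\in G_\delta(n)$. For $z\in\LL$ we have $W(x+z)=\sum_n\sigma_{n+z}\,\chi(x-n)$. Therefore~\eqref{eq:strict} yields
\[
R_\theta W(x)=\sum_{n\in\LL}\chi(x-n)\,R_\theta\sigma(n)\ge\epsilon .
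\]
By~\eqref{eq:taylor}, $L_\theta W(x)\le-\epsilon+C\,C_\delta\sqrt h$. For $h$ small enough this gives $L_GW<0$ on $Z$, and thus $L_FW<0$ on $Z$.
\end{proof}

Consider now positive radii $(r_k)_{k\in\ZZ}$ with $r_{k+1}\ge2r_k$, and the shells
\[
K_k=S\cap\{r_k\le\dA{x}\le r_{k+1}\},\qquad D_k=\{r_{k-1}<\dA{x}<r_{k+2}\}.
\]
The sets $K_k$ cover $S^*$, and each point of $O$ lies in two or three of the sets $D_k$.

\begin{lem}\label{lem:glue}
Let $W_k\in C^\infty(\RR^d)$, $k\in\ZZ$, satisfy
\begin{equation}\label{eq:size}
W_k\ge0,\qquad W_k\le\tfrac14\ \text{ on }K_k,\qquad W_k\ge1\ \text{ on }\{\dA{x}\ge r_{k+2}\}.
\end{equation}
Then there is a proper function $V$ with the following property. For any $x\in S^*$ and any pair $\theta$, if $L_\theta W_k(x)<0$ for all $k$ such that $x\in D_k$, then $L_\theta V(x)<0$.
\end{lem}
\begin{proof}
Let $\beta$ be a smooth convex function on $\RR$ with $\beta=0$ on $(-\infty,-1]$, $\beta'>0$ on $(-1,\infty)$ and $\beta(0)=1$. Set
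\[
V_k=2^k\big(\tfrac12+2W_k\big),\qquad\epsilon_k=2^{k-3}.
\]
For $x\in O$, define $V(x)$ as the unique solution of
\begin{equation}\label{eq:implicit}
\sum_{k\,:\,x\in D_k}\beta\Big(\frac{V(x)-V_k(x)}{\epsilon_k}\Big)=1 .
\end{equation}
Taking minima over the same indices, we have $\min(V_k-\epsilon_k)<V\le\min V_k$. On $K_l$ these indices include $l$ and are all at least $l-1$. Since $V_l\le2^l$ on $K_l$ and $V_k-\epsilon_k\ge\frac38\,2^k$ everywhere, we get
\begin{equation}\label{eq:bounds}
2^{l-3}\le V\le2^l\qquad\text{on }K_l.
\end{equation}

We check that $V$ is smooth near any $x\in S^*$. The set of indices in~\eqref{eq:implicit} can change near $x$ only if $x\in\partial D_k$ for some $k$. There are two cases.
\begin{itemize}
\item If $\dA{x}=r_{k-1}$, put $l=k-2$. Then $V_l(x)\le\frac14\,2^k<\frac38\,2^k\le V_k(x)-\epsilon_k$.
\item If $\dA{x}=r_{k+2}$, put $l=k+1$. Then $V_l(x)\le2\cdot2^k<\frac{19}8\,2^k\le V_k(x)-\epsilon_k$.
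\end{itemize}
In both cases $x\in K_l\subset D_l$. By continuity, $V\le V_l<V_k-\epsilon_k$ in a neighborhood of $x$, so the term of index $k$ vanishes there. Near $x$, the function $V$ thus solves~\eqref{eq:implicit} with the fixed set of indices $\{k:x\in D_k\}$. At least one term is positive, so the derivative of the sum with respect to $V$ is positive. The implicit function theorem shows that $V$ is $C^\infty$ near $x$. With~\eqref{eq:bounds}, $V$ is proper.

Apply $L_\theta$ to~\eqref{eq:implicit} at $x$, with $\theta=(b,a)$. Writing $\beta_k'$ and $\beta_k''$ for the derivatives of $\beta$ at $(V-V_k)/\epsilon_k$, we find
\[
\sum_k\frac{\beta_k'}{\epsilon_k}\,\big(L_\theta V-L_\theta V_k\big)
=-\sum_k\frac{\beta_k''}{2\epsilon_k^2}\,\nabla(V-V_k)^T a\,\nabla(V-V_k)\le0 .
\]
Hence $L_\theta V(x)$ is at most a convex combination of the numbers $L_\theta V_k(x)=2^{k+1}L_\theta W_k(x)$.
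\end{proof}

\subsection{The global Lyapunov function}

We can now state the converse theorem.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:F} and~\ref{ass:S}, the set $A$ is GASp for~\eqref{eq:dyn} if and only if there is a strict Lyapunov function.

In particular, let $b$ and $g$ be continuous on $\RR^d$, and let the origin be GASp for $dx=b(x)\,dt+g(x)\,dB$. Then there is a continuous, positive definite and radially unbounded function $V$, of class $C^\infty$ on $\RR^d\setminus\{0\}$, such that
\[
b(x)\cdot\nabla V(x)+\tfrac12\,\mathrm{Tr}\big(g(x)g(x)^TD^2V(x)\big)<0\qquad\text{for all } x\ne0 .
\]
\end{thm}
The proof consists in choosing the radii: inwards by stability, and outwards by attractivity.

\begin{proof}
Sufficiency is classical. It follows from Theorem~\ref{thm:app} of the Appendix, since $L_FV$ is upper semicontinuous and therefore has a negative maximum on each compact subset of $S^*$.

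Assume that $A$ is GASp. By attractivity, every radius is reached. We construct radii $r_k$ and functions $W_k$ that satisfy~\eqref{eq:size} and
\begin{equation}\label{eq:local}
L_FW_k<0\qquad\text{on } S\cap\{r_{k-1}\le\dA{x}\le r_{k+2}\}.
\end{equation}

Set $r_2=1$. For $k=0,-1,-2,\dots$, use stability to choose $r_{k+1}\le r_{k+2}/2$ such that every solution with $x_0\in S^*$ and $\dA{x_0}\le r_{k+1}$ stays in $\{\dA{x}<r_{k+2}/2\}$ with probability greater than $7/8$. This defines $r_k$ for all $k\le2$. For $k\le0$, every solution starting in $K_k$ then gives probability greater than $7/8$ to $E(r_{k-1}/2,\,r_{k+2}/2)$. Lemma~\ref{lem:shell}, with
\[
K=K_k,\qquad r=r_{k-1}/2,\qquad r'=r_{k+2}/2,\qquad\bar r=r_{k+2},
\]
provides $W_k$.

For $k=1,2,\dots$, the radii up to $r_{k+1}$ are already defined. Apply Lemma~\ref{lem:shell} with $K=K_k$, $r=r_{k-1}/2$ and $r'=\infty$. It gives a finite $r''$. Set $r_{k+2}=\max(2r'',2r_{k+1})$, and let $W_k$ be the function obtained for $\bar r=r_{k+2}$.

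Let $V$ be given by Lemma~\ref{lem:glue}. For $x\in S^*$ and $\theta\in F(x)$, \eqref{eq:local} shows that $L_\theta W_k(x)<0$ whenever $x\in D_k$. Hence $L_\theta V(x)<0$. As $F(x)$ is compact, $L_FV(x)<0$.
\end{proof}

The outward half of this proof also gives a converse theorem for recurrence. Suppose only that some radius $r$ is reached. Take $r_k=2^{k+1}r$ for $k\le2$, take any smooth $W_k$ satisfying~\eqref{eq:size} for $k\le0$, and proceed as above for $k\ge1$. The resulting proper function satisfies $L_FV<0$ on $S\cap\{\dA{x}\ge r_2\}$.

\section{Disturbances, feedback laws and examples}\label{sec:appl}

In this section $S=\RR^d$. Robustness results for stochastic differential equations, such as those of~\cite{moldenhauer}, start from a Lyapunov function. By Theorem~\ref{thm:main}, the GASp property alone is enough. The next statement allows for errors in the drift, in the covariance and in the measured state.

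\begin{thm}\label{thm:robust}
Let $A$ be GASp. There is a continuous function $\delta:O\to(0,\infty)$ such that stability and attractivity still hold when the inclusion in~\eqref{eq:dyn} is weakened as follows: $\theta_t$ lies within distance $\delta(x_t)$ of $F(y_t)$, for some $y_t\in O$ with $|y_t-x_t|\le\delta(x_t)$.
\end{thm}
\begin{proof}
Let $V$ be a strict Lyapunov function, and let $C_j=\{2^j\le\dA{x}\le2^{j+1}\}$ for $j\in\ZZ$. There is $\delta_j\in(0,2^{j-1})$ such that $L_\theta V(x)\le-\delta_j$ whenever $x\in C_j$, $|y-x|\le\delta_j$ and $\theta$ is within $\delta_j$ of $F(y)$. Otherwise, Assumption~\ref{ass:F} and compactness would give $x\in C_j$ and $\theta\in F(x)$ with $L_\theta V(x)\ge0$. Take a positive continuous $\delta$ with $\delta\le\delta_j$ on each $C_j$, and apply Theorem~\ref{thm:app}.
\end{proof}

We turn to large disturbances. Let $(F_s)_{s\ge0}$ be a family of maps satisfying Assumption~\ref{ass:F}, non-decreasing in $s$, such that $(s,x)\mapsto F_s(x)$ has a closed graph. For $dx=b(x,v)\,dt+g(x,v)\,dB$ with continuous coefficients, $F_s(x)$ is the convex hull of the pairs $(b,gg^T)(x,v)$ with $|v|\le s$. Its solutions correspond to relaxed disturbances of size at most $s$. The following result is a stochastic counterpart of the characterizations of input-to-state stability by Sontag and Wang~\cite{sw95,sw96}.

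\begin{thm}\label{thm:iss}
The following properties are equivalent.
\begin{itemize}
\item[(i)] The set $A$ is GASp for $F_0$, and for each $s$ some radius is reached for $F_s$.
\item[(ii)] There are a proper function $V$ and an increasing homeomorphism $\gamma$ of $[0,\infty)$ such that $L_{F_s}V(x)<0$ whenever $x\in O$ and $s\le\gamma(\dA{x})$.
\end{itemize}
\end{thm}
\begin{proof}
Theorem~\ref{thm:app} shows that (ii) implies (i).

Assume (i). For $k\le0$, put $s_k=0$ and construct the radii and $W_k$ for $F_0$ as in the proof of Theorem~\ref{thm:main}. For $k\ge1$, let $s_k$ be the largest integer $s\in[0,k]$ such that the radius $r_{k-1}/2$ is reached for $F_s$; the value $s=0$ always qualifies. Construct $r_{k+2}$ and $W_k$ as before, but for $F_{s_k}$. Since $r_k\to\infty$, (i) implies that $s_k\to\infty$.

The function $(s,x)\mapsto L_{F_s}W_k(x)$ is upper semicontinuous, and the set in~\eqref{eq:local} is compact. So~\eqref{eq:local} also holds for $F_{s_k'}$, for some $s_k'>s_k$. The function
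\[
r\mapsto\min\{s_k'\,:\,r_{k-1}<r<r_{k+2}\}
\]
is locally bounded away from zero on $(0,\infty)$ and tends to infinity. It therefore dominates an increasing homeomorphism $\gamma$. Lemma~\ref{lem:glue} provides $V$.
\end{proof}

Consider next a controlled diffusion with continuous coefficients,
\[
dx=\Big(f_0(x)+\sum_{i=1}^mu_if_i(x)\Big)dt+g(x)\,dB,\qquad u\in U,
\]
where $U\subset\RR^m$ is closed and convex. Let $\theta(x,u)$ be its pair of drift and covariance. To a locally bounded feedback law $k:O\to U$, possibly discontinuous, we attach the Krasovskii regularization
\[
F(x)=\Big\{\theta(x,u)\ :\ u\in\bigcap_{\delta>0}\overline{\mathrm{conv}}\,\{k(y):|y-x|<\delta\}\Big\}.
\]
This map satisfies Assumption~\ref{ass:F}. We say that $k$ is \emph{stabilizing} if $A$ is GASp for it.

\begin{thm}\label{thm:artstein}
The following properties are equivalent.
\begin{itemize}
\item[(i)] There is a stabilizing feedback law.
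\item[(ii)] There is a proper function $V$ such that $\inf_{u\in U}L_{\theta(x,u)}V(x)<0$ on $O$.
\item[(iii)] There is a stabilizing feedback law of class $C^\infty$ on $O$.
\end{itemize}
\end{thm}
The passage from (ii) to a feedback law is due to Artstein~\cite{artstein}, and to Florchinger~\cite{florchinger} for diffusions. The new point is that (i) implies (ii).

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii). Under (ii), each point of $O$ has a neighborhood on which some constant $u\in U$ makes $L_{\theta(x,u)}V$ negative. Average these constants with a smooth partition of unity. Since $\theta(x,u)$ is affine in $u$, the function $V$ is a strict Lyapunov function for the resulting law, which gives (iii). Clearly (iii) implies (i).
\end{proof}

In the deterministic case one can ask for more: a function that is smooth on $A$ as well and satisfies $\dot V\le-V$~\cite{teel-praly}. Two elementary scalar examples, with $A=\{0\}$, show that neither property can be added to Theorem~\ref{thm:main}.

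For $dx=x\,dt+2x\,dB$, the process $\sqrt{|x_t|}=\sqrt{|x_0|}\,e^{B_t-t/2}$ is a martingale that tends to $0$. So the origin is GASp, and from $x\in(0,1)$ the level $1$ is hit with probability $\sqrt x$. Any strict Lyapunov function is a supermartingale along solutions, and hence satisfies $V(x)\ge V(1)\sqrt x$ on $(0,1)$. It cannot be Lipschitz at the origin.

For $dx=\min(|x|,1)\,dB$, the process $|x_t|$ is a non-negative local martingale. It converges with finite quadratic variation, so its limit is $0$ and the origin is GASp. On $[1,\infty)$ we have $L_FV=V''/2$. A positive function cannot satisfy $V''\le-c<0$ on a half-line, so no proper function satisfies $L_FV\le-V$.

\section{Concluding remarks}

The following questions are not treated here, and the same design may be useful for them:
\begin{itemize}
\item processes with jumps, for which the functions $W_k$ of Lemma~\ref{lem:glue} must be compared far from their own shell;
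\item functions with a prescribed decay rate $\alpha$, under a quantitative stability assumption, with $R-\alpha$ in place of $R$;
\item explicit values of $\delta$ and $h$, which Theorem~\ref{thm:transfer} provides only through compactness. They would turn Lemma~\ref{lem:shell} into an algorithm, since~\eqref{eq:super} is a finite system of linear inequalities.
\end{itemize}

\appendix
\section{Appendix}

We recall the direct theorem~\cite[Ch.~3 and~5]{khasminskii} in the form used above.

\begin{thm}\label{thm:app}
Let $V$ be proper and $r\ge0$. Let $(x_t)_{t<\zeta}$ be a process in $S^*$ as in~\eqref{eq:dyn}, with the inclusion replaced by
\[
L_{\theta_t}V(x_t)\le-c(x_t)\qquad\text{whenever }\dA{x_t}\ge r .
\]
Here $c$ has a positive lower bound on each compact subset of $S^*\cap\{\dA{x}\ge r\}$. If $r>0$, the process enters $\{\dA{x}<r\}$ almost surely. If $r=0$, then $\PP(\sup_{t<\zeta}V(x_t)\ge v)\le V(x_0)/v$ for all $v>0$, and $\dA{x_t}\to0$ almost surely as $t\to\zeta$.
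\end{thm}
\begin{proof}
We may assume that $\dA{x_0}\ge r$. Take $r_->0$ and $r_+$ with $r\le r_-\le\dA{x_0}<r_+$. Let $\tau$ be the exit time from the compact set $S\cap\{r_-\le\dA{x}\le r_+\}$, on which $c\ge c_0>0$. It\^o's formula gives
\[
\EE\,V(x_{t\wedge\tau})+c_0\,\EE(t\wedge\tau)\le V(x_0).
\]
Thus $\tau$ is finite, and $\tau<\zeta$. The probability of leaving through $\{\dA{x}=r_+\}$ is at most $V(x_0)$ divided by the infimum of $V$ on $S\cap\{\dA{x}=r_+\}$, and this bound tends to $0$ as $r_+\to\infty$. So the process enters $\{\dA{x}<r_-\}$ almost surely. This proves the claim for $r>0$.

If $r=0$, then $V(x_t)$ is a non-negative local supermartingale on $[0,\zeta)$. It satisfies the maximal inequality and converges almost surely. Since $r_-$ is arbitrarily small, its limit is $0$.
\end{proof}

\end{document}
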